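# A short proof that dagger closure equals solid closure in graded dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenner and Stäbler proved that graded dagger closure and solid closure agree for homogeneous ideals in a two-dimensional graded domain of finite type over a field. We give a short proof of the full theorem, uniform in the characteristic. Solidity provides a linear functional on the forcing algebra. Its values on monomials give sections of all tensor powers of the syzygy bundle, with one fixed twist. After a finite cover that bundle is almost a direct sum of line bundles, and a degree count shows that one summand yields a multiplier of small degree. The almost splitting is proved from Riemann–Roch on a curve.

## 1. Introduction

Throughout, $R$ is a two-dimensional $\mathbb N$-graded domain of finite type over the field $k=R_0$, and $\mathfrak m=R_+$.

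### The two closures

For $I=(f_1,\dots,f_n)$ and $f_0\in R$, the *forcing algebra* is
$$B=R[T_1,\dots,T_n]/(f_0+f_1T_1+\dots+f_nT_n).$$
The element $f_0$ lies in the *solid closure* $I^\star$ if $H^{\dim C}_{\mathfrak n}(B\otimes_RC)\ne0$ for every ring $C=\widehat{R_{\mathfrak n}}/\mathfrak q$, where $\mathfrak n$ is a maximal ideal of $R$ and $\mathfrak q$ is a minimal prime of the completion. We use only the formal properties of this operation [Ho]: $I^\star$ is an ideal containing $I$, it does not depend on the chosen generators, and $I\subseteq J$ implies $I^\star\subseteq J^\star$.

Fix an algebraic closure $K$ of the fraction field of $R$. The *graded absolute integral closure* [HH2, Lemma 4.1] is the graded domain
$$\Omega=R^{+\mathrm{GR}}=\bigoplus_{q\in\mathbb Q_{\ge0}}\Omega_q\subseteq K.$$
Here $\Omega_q$ consists of the roots of monic polynomials $X^h+r_1X^{h-1}+\dots+r_h$ with $r_i\in R_{iq}$, where $R_t=0$ for $t\notin\mathbb N$. Two properties are immediate from this description.

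- **(G1)** Every $\mathbb N$-graded integral extension domain of $R$ embeds in $\Omega$ as a graded $R$-algebra.
- **(G2)** If $z\in K$ and $z^j\in\Omega_q$ with $j\geq 1$, then $z\in\Omega_{q/j}$.

For $0\ne a\in\Omega$, let $\nu(a)$ be the degree of its lowest homogeneous component. The *graded dagger closure* $I^\dagger=I^{\dagger\mathrm{GR}}$ consists of those $f\in R$ such that, for every $\varepsilon>0$, there is $0\neq a\in\Omega$ with $\nu(a)<\varepsilon$ and $af\in I\Omega$.

Since $\nu(aa')=\nu(a)+\nu(a')$, the set $I^\dagger$ is an ideal. If $I$ is homogeneous and $af\in I\Omega$, then the product of the lowest components of $a$ and $f$ lies in $I\Omega$. Hence $I^\dagger$ is homogeneous, and for homogeneous $f$ the multipliers $a$ can be taken homogeneous.

**Theorem** (Brenner–Stäbler [BS1]). *For every homogeneous ideal $I\subseteq R$ one has $I^\star=I^\dagger$.*

### Previous proofs

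The proof in [BS1] is the only one I know that covers the whole statement. It first treats $\mathfrak m$-primary ideals in normal standard graded rings over an algebraically closed field. For this it uses:

- Brenner's description of solid closure by non-affineness of a torsor [B1];
- his criterion for non-affineness in terms of strong Harder–Narasimhan filtrations [B3], whose existence in positive characteristic is a theorem of Langer [La];
- ampleness criteria for vector bundles [B2, Gi];
- a theory of almost zero cohomology classes, developed in [BS1] to obtain the same criterion for dagger closure.

A series of reductions then removes the extra hypotheses.

Shorter arguments are known for parts of the theorem. In positive characteristic both closures equal tight closure [Ho, §8], [HH1], [BS2]. According to [BS1], Stäbler's thesis also gives a more elementary proof when the base curve is elliptic. The inclusion $I^\dagger\subseteq I^\star$ for $\mathfrak m$-primary ideals has an algebraic proof in every dimension [BS2]. The main difficulty is the inclusion $I^\star\subseteq I^\dagger$ in characteristic zero.

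### What is new

The contribution of this paper is the proof. It passes directly from a linear functional on $B$ to multipliers of small degree, by means of the tensors (2) and Corollary 3 below. None of the four ingredients listed above is needed, and neither is Frobenius or tight closure. There is no reduction to primary ideals, and no persistence or descent theorem for solid closure is used.

Several ideas are borrowed, and each is proved here in the form needed.

- Proposition 2 is a geometric form of the absolute Siegel lemma of Roy and Thunder [RT] for function fields. The idea of factoring a binary form in rank two and then inducting on the rank is theirs. Our induction imitates the proof of Grothendieck's splitting theorem on $\mathbb P^1$ [Gr].
- Gaudron and Rémond [GR] used an absolute Siegel lemma to control tensor products in Arakelov geometry.
- The description of solidity by linear functionals is Hochster's [Ho].
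- The substitution used in the easier inclusion comes from [BS2].

Beyond the facts recalled above, we use only textbook results. The main ones are Riemann–Roch for curves, finiteness of normalization, Serre's finiteness theorem, Grothendieck's vanishing and nonvanishing theorems for local cohomology, and the Cohen–Macaulay property of normal surfaces.

## 2. Vector bundles on a curve almost split

Let $Y$ be a smooth connected projective curve over an algebraically closed field. A *cover* is a finite surjective morphism $Z\to Y$ from another such curve, possibly inseparable. Every finite extension of the function field comes from a cover.

For a vector bundle or divisor on $Z$, we write $\deg$ for the usual degree **divided by the degree of $Z\to Y$**. Pullback to a further cover is exact and preserves $\deg$, so we omit it from the notation. A *line in $E$* is an invertible subsheaf of the pullback of $E$ to some further cover. Recall that a nonzero map $L\to L'$ of line bundles forces $\deg L\le\deg L'$.

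**Lemma 1.** *Let $0\to L\to E\to Q\to0$ be an exact sequence on a cover of $Y$, with $L$ and $Q$ line bundles. Put*
$$\beta=\min\{\deg Q,\ \tfrac12(\deg L+\deg Q)\}.$$
*For every $\eta>0$ there is a line in $E$ of degree $>\beta-\eta$ that maps nontrivially to $Q$.*

*Proof.* Let $g$ be the genus of the curve carrying $E$, and fix a line bundle $M$ on it of usual degree $2g$. By Riemann–Roch, $\chi(M)>0$, and $H^1$ vanishes for every line bundle on this curve of degree $\ge\deg M$.

Let $h$ be a positive even integer. The bundle $\operatorname{Sym}^hE$ has a filtration with factors $L^j\otimes Q^{h-j}$ for $0\le j\le h$, with $Q^h$ as top quotient. We first find a line bundle $P$ and a nonzero map
$$s\colon P\longrightarrow\operatorname{Sym}^hE,\qquad \deg P=h\beta-\deg M.$$

*Case 1: $\deg L\ge\deg Q$.* Take $P=Q^h\otimes M^{-1}$. The kernel of the surjection $\operatorname{Sym}^hE\otimes P^{-1}\to M$ is filtered by line bundles of degree $\ge\deg M$, so its $H^1$ vanishes. A nonzero section of $M$ therefore lifts. This gives a map $s$ whose composite to $Q^h$ is nonzero.

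*Case 2: $\deg L<\deg Q$.* Take $P=(L\otimes Q)^{h/2}\otimes M^{-1}$. The $h+1$ factors of $\operatorname{Sym}^hE\otimes P^{-1}$ have average degree $\deg M$. This bundle thus has Euler characteristic $(h+1)\chi(M)>0$, and so has a nonzero section $s$.

At the generic point, the image of $s$ is spanned by a binary form of degree $h$. On a suitable cover this form is a product of $h$ linear forms. They span saturated line subbundles $V_1,\dots,V_h$ of $E$. The multiplication map
$$V_1\otimes\dots\otimes V_h\longrightarrow\operatorname{Sym}^hE$$
is nonzero on every fibre, because a product of nonzero linear forms is nonzero. Its image is therefore saturated. It agrees generically with $s(P)$, so it contains $s(P)$. Thus $\sum_i\deg V_i\ge\deg P$, and some $V_i$ satisfies
$$\deg V_i\ge\beta-\frac{\deg M}{h}.$$
For large $h$ the right side exceeds $\beta-\eta$.

In Case 1 the product of the linear forms has nonzero image in $Q^h$, so every $V_i$ maps nontrivially to $Q$. In Case 2 we have $\beta>\deg L$. For large $h$ the chosen $V_i$ then has degree $>\deg L$, so it is not contained in $L$. ∎

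**Proposition 2.** *Let $E$ be a vector bundle of rank $r$ on a cover of $Y$, and let $\varepsilon>0$. On some further cover there are a direct sum of line bundles $F=L_1\oplus\dots\oplus L_r$ and an effective divisor $D$ such that*
$$F\subseteq E\subseteq F(D),\qquad\deg D<\varepsilon.$$

*Proof.* It suffices to find an injection $F\to E$ with $\deg F>\deg E-\varepsilon$. Indeed, the zero divisor $D$ of its determinant has degree $\deg E-\deg F$, and Cramer's rule gives $E\subseteq F(D)$.

We induct on $r$, the case $r\le1$ being trivial. Put $\eta=\varepsilon/(3r)$. The degrees of lines in $E$ are bounded above, since $E$ embeds in a finite direct sum of line bundles. Choose a line $L_1$ whose degree is so close to the supremum that
$$\deg L_1>\deg L-\eta\quad\text{for every line $L$ in $E$.}\tag{1}$$
We may take $L_1$ saturated, so that $E/L_1$ is a vector bundle. By induction, on a further cover there are line bundles $Q_2,\dots,Q_r$ with
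$$Q_2\oplus\dots\oplus Q_r\subseteq E/L_1,\qquad \sum_{i=2}^r\deg Q_i>\deg E-\deg L_1-\eta.$$

The preimage of $Q_i$ in $E$ is an extension of $Q_i$ by $L_1$. Apply Lemma 1 to these extensions in turn, passing to a further cover each time. We obtain a line $L_i$ in the $i$-th extension that maps nontrivially to $Q_i$. It satisfies either $\deg L_i>\deg Q_i-\eta$ or, using (1),
$$2\deg L_i>\deg L_1+\deg Q_i-2\eta>\deg L_i+\deg Q_i-3\eta.$$
In both cases $\deg L_i>\deg Q_i-3\eta$. The lines $L_1,\dots,L_r$ are generically independent, and their degrees add up to more than $\deg E-3r\eta=\deg E-\varepsilon$. ∎

**Corollary 3.** *Let $E$ be a vector bundle on $Y$, let $\pi\colon E\to\mathcal O_Y$ be a map, and let $M$ be a line bundle on $Y$. Suppose that for every $N\ge1$ there is a section*
$$\sigma_N\in H^0(Y,E^{\otimes N}\otimes M)\quad\text{with}\quad \pi^{\otimes N}(\sigma_N)\ne0\ \text{ in }H^0(Y,M).$$
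*Then for every $\varepsilon>0$ there is a line $L$ in $E$ with $\pi|_L\ne0$ and $\deg L>-\varepsilon$.*

*Proof.* Take $F=\bigoplus L_j$ and $D$ as in Proposition 2. Choose $N$ so large that $\deg D+(\deg M)/N<\varepsilon$. Since $E\subseteq F(D)$, we may regard $\sigma_N$ as a section of
$$\bigoplus_{j_1,\dots,j_N}L_{j_1}\otimes\dots\otimes L_{j_N}\otimes M(ND).$$
At the generic point $E$ and $F(D)$ agree, so there we can apply $\pi^{\otimes N}$ to each component of $\sigma_N$. Some component has nonzero image.

For its indices, $\pi$ is nonzero on each of $L_{j_1},\dots,L_{j_N}$. Moreover, this component is a nonzero section of a line bundle, so
$$\deg L_{j_1}+\dots+\deg L_{j_N}+\deg M+N\deg D\ge0.$$
Hence one of these $N$ lines has degree at least $-\deg D-(\deg M)/N>-\varepsilon$. ∎

## 3. Homogeneous elements

Let $f_0,\dots,f_n\in R$ be homogeneous of degrees $d_0,\dots,d_n$, and let $I=(f_1,\dots,f_n)$. Put $e_i=d_0-d_i$ and $T_0=1$. The forcing algebra $B$ is $\mathbb Z$-graded by $\deg T_i=e_i$, and $\sum_{i=0}^nf_iT_i=0$ in $B$. A *homogeneous* linear map is one that shifts all degrees by the same integer.

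**Proposition 4.** *The following are equivalent.*

- (a) $f_0\in I^\star$.
- (b) $H^2_{\mathfrak m}(B)\ne0$.
- (c) *There is a homogeneous $R$-linear map $\phi\colon B\to R$ with $\phi(1)\ne0$.*
- (d) $f_0\in I^\dagger$.

*Proof.* We prove (a)⇒(b)⇒(c)⇒(a), and then (c)⇒(d)⇒(b).

Choose homogeneous parameters $x,y\in R$ of the same degree $\delta>0$. Then $R$ is finite over the polynomial ring $A=k[x,y]$. For every $R$-module $W$,
$$H^2_{\mathfrak m}(W)=\varinjlim_t W/(x^t,y^t)W=W\otimes_AH,\qquad H=H^2_{(x,y)}(A),$$
where the transition maps are multiplication by $xy$. The graded $k$-dual of $H$ is $A$, up to a shift.

**(a)⇒(b).** Choose a minimal prime $\mathfrak q$ for which $C=\widehat{R_{\mathfrak m}}/\mathfrak q$ has dimension two. Then $H^2_{\mathfrak m}(B)\otimes_RC=H^2_{\mathfrak m}(B\otimes_RC)\ne0$.

**(b)⇒(c).** Choose a nonzero $k$-linear form on $B\otimes_AH$ supported in a single degree. By adjunction it gives a nonzero homogeneous $A$-linear map $B\to A$. A second adjunction gives a nonzero homogeneous $R$-linear map $B\to\operatorname{Hom}_A(R,A)$.

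The target is a finitely generated graded torsion-free $R$-module of rank one, so it embeds homogeneously in $R$. We obtain a nonzero homogeneous $R$-linear map $\psi\colon B\to R$. Choose a homogeneous $b\in B$ with $\psi(b)\ne0$, and put $\phi(z)=\psi(bz)$.

**(c)⇒(a).** Let $C=\widehat{R_{\mathfrak n}}/\mathfrak q$ be as in the definition of solid closure, and put $c=\dim C$. By going down for the flat map $R\to\widehat{R_{\mathfrak n}}$, the map $R\to C$ is injective. So the image of $\phi\otimes C\colon B\otimes_RC\to C$ is a nonzero ideal $\mathfrak a$ of the domain $C$. The functor $H^c_{\mathfrak n}$ is right exact on $C$-modules. Hence $H^c_{\mathfrak n}(B\otimes_RC)$ surjects onto $H^c_{\mathfrak n}(\mathfrak a)$, which is nonzero by Grothendieck's nonvanishing theorem.

**(c)⇒(d).** *Step 1: the curve.* The field $\bar k=\Omega_0$ is an algebraic closure of $k$. Choose $\delta$-th roots $\xi,\zeta\in\Omega_1$ of $x,y$. The $\mathbb N$-graded domain $R'=R[\bar k,\xi,\zeta]\subseteq\Omega$ is finite over $\bar k[\xi,\zeta]$. Let $Y$ be the normalization of $\operatorname{Proj}R'$. It is a smooth connected projective curve over $\bar k$, with a finite map $(\xi:\zeta)\colon Y\to\mathbb P^1$. Let $\mathcal O(1)$ be the pullback of $\mathcal O_{\mathbb P^1}(1)$.

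For any cover $Z$ of $Y$, the graded domain
$$S_Z=\bigoplus_{j\ge0}H^0(Z,\mathcal O(j))$$
contains $R'$ as a graded subring. It is finite over $\bar k[\xi,\zeta]$, by Serre's finiteness theorem for the direct image of $\mathcal O_Z$ on $\mathbb P^1$. So it is integral over $R$. By (G1) we may regard it as a graded $R$-subalgebra of $\Omega$.

Since $\deg\mathcal O(1)>0$, every rational section of any $\mathcal O(j)$ on $Z$ is a quotient of homogeneous elements of $S_Z$. It is thereby an element of $K$.

*Step 2: the tensors.* On $Y$, put
$$G=\bigoplus_{i=0}^n\mathcal O(e_i),\qquad E=\ker\bigl((f_0,\dots,f_n)\colon G\to\mathcal O(d_0)\bigr).$$
The sheaf $G/E$ is torsion-free, so $E$ is a subbundle of $G$. This does not require $I$ to be $\mathfrak m$-primary. Let $\pi\colon E\to\mathcal O(e_0)=\mathcal O_Y$ be the zeroth coordinate.

Let $m$ be the degree of $\phi$. For $N\ge1$ define
$$\sigma_N=\bigl(\phi(T_{i_1}\cdots T_{i_N})\bigr)_{0\le i_1,\dots,i_N\le n}.\tag{2}$$
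The displayed entry lies in $R_{m+e_{i_1}+\dots+e_{i_N}}$, so $\sigma_N$ is a global section of $G^{\otimes N}(m)$. Its contraction with $(f_0,\dots,f_n)$ in any one of the $N$ slots is zero, because
$$\sum_{i=0}^nf_i\,\phi(T_iz)=\phi\Bigl(z\sum_{i=0}^nf_iT_i\Bigr)=0\qquad\text{for all }z\in B.$$
Thus $\sigma_N$ lies in $E^{\otimes N}(m)$ at the generic point. As this is a subbundle of $G^{\otimes N}(m)$, it lies there everywhere. Finally,
$$\pi^{\otimes N}(\sigma_N)=\phi(1)\ne0.$$
So Corollary 3 applies with $M=\mathcal O(m)$.

*Step 3: the multiplier.* Fix an integer $\ell\ge1$. Corollary 3 gives a line $L$ in $E$, on some cover $Z$, with
$$\pi|_L\ne0,\qquad\deg L>-\tfrac1\ell\deg\mathcal O(1).$$
Let $p_i\colon L\to\mathcal O(e_i)$ be its coordinates, so that $p_0\ne0$. The ratio $u_i=p_i/p_0$ is a rational section of $\mathcal O(e_i)$ on $Z$. Since $L\subseteq E$, we have
$$f_0+f_1u_1+\dots+f_nu_n=0\quad\text{in }K.$$

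The line bundle $L^\ell(1)$ has positive degree. So $L^{j\ell}(j)$ has a nonzero section $s$ for some $j\ge1$. Put
$$s_i=p_i^{\otimes j\ell}(s)\in H^0(Z,\mathcal O(j+j\ell e_i)).$$
These are homogeneous elements of $S_Z\subseteq\Omega$, with $0\ne s_0\in\Omega_j$ and $s_i=s_0u_i^{j\ell}$.

Choose $a\in K$ with $a^{j\ell}=s_0$. Then $(au_i)^{j\ell}=s_i$. By (G2), $a\in\Omega_{1/\ell}$ and every $au_i$ lies in $\Omega$. Therefore
$$af_0=-\sum_{i=1}^n(au_i)f_i\in I\Omega.$$
Since $a\ne0$ and $\ell$ is arbitrary, $f_0\in I^\dagger$.

**(d)⇒(b).** Suppose $H^2_{\mathfrak m}(B)=0$. Then the class of $1\in B/(x,y)B$ vanishes in the direct limit, so
$$(xy)^t=b_1x^{t+1}+b_2y^{t+1}\tag{3}$$
for some $t\geq 0$ and $b_1,b_2\in B$. Fix $N\ge1$ such that $b_1,b_2$ are represented by polynomials of ordinary total degree at most $N$ in $T_1,\dots,T_n$.

Let $0\ne a\in\Omega$ be homogeneous with $af_0\in I\Omega$. Write $af_0+\sum_{i=1}^n a_if_i=0$ with homogeneous $a_i\in\Omega$. Let $S$ be the normalization of $R[a,a_1,\dots,a_n]$. It is nonnegatively graded and finite over $A$. Being normal of dimension two, it is Cohen–Macaulay, and hence free over $A$.

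Apply the homomorphism $B\to S[1/a]$, $T_i\mapsto a_i/a$, to (3), and multiply by $a^N$. This gives
$$a^N(xy)^t\in(x^{t+1},y^{t+1})S.$$
In $A$ we have $(x^{t+1},y^{t+1}):(xy)^t=(x,y)$. Since $S$ is free over $A$, it follows that $a^N\in(x,y)S$. Thus $\deg a\ge\delta/N$. This bound is independent of $a$, so $f_0\notin I^\dagger$. ∎

## 4. Proof of the theorem

By Proposition 4, the two closures of any homogeneous ideal have the same homogeneous elements. Since $I^\dagger$ is homogeneous and $I^\star$ is an ideal, $I^\dagger\subseteq I^\star$.

Conversely, let $0\ne f\in I^\star$, and let $f_0$ be its lowest homogeneous component, of degree $d$. Put $J=I+R_{\ge d+1}$. Then $f\in J^\star$ and $f-f_0\in J$, so $f_0\in J^\star$. Proposition 4 gives $f_0\in J^\dagger$.

The ideal $R_{\ge d+1}\Omega$ lives in degrees $\ge d+1$. So if $a\in\Omega$ is homogeneous of degree $<1$ and $af_0\in J\Omega$, then already $af_0\in I\Omega$. Hence $f_0\in I^\dagger\subseteq I^\star$.

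Now $f-f_0\in I^\star$ has fewer nonzero homogeneous components than $f$. By induction on their number, $f-f_0\in I^\dagger$, and so $f\in I^\dagger$. ∎
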